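\documentclass[11pt,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\dv}{{\bf d}}
\newcommand{\bv}{{\bf b}}
\newcommand{\pr}{{\bf P}}
\newcommand{\ex}{{\bf E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DG}{\mathcal D(\mathcal G(n,m))}
\newcommand{\Bm}{\mathcal B_m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The binomial model for the degree sequence of a random graph, uniformly over all degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liebenau and Wormald found the asymptotic ratio between the probabilities of a nearly regular degree sequence in $\mathcal G(n,m)$ and in a model of conditioned binomial variables. We remove the restriction on the spread of the degrees. At every density, one explicit product approximates the ratio uniformly over all sequences, and bounds it from above with an exponent arbitrarily close to the optimal one. As a consequence we determine the largest value of the ratio, which is bounded precisely when the average degree $d\to\infty$ is at least of order $\sqrt n$. We also find how rare an event must be before the two models can disagree on it. The proof deletes one vertex at a time and applies a comparison principle to the resulting recursion.
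\end{abstract}

\section{Introduction}

Let $g(\dv)$ be the number of graphs on $[n]$ with degree sequence $\dv=(d_1,\ldots,d_n)$. A \emph{sequence} will always have entries in $\{0,\ldots,n-1\}$ and even sum $2m$, but need not be graphical. Put $N=\binom n2$, $\mu=m/N$, $d=2m/n$ and $\Delta=\max d_i$, and assume $0<m<N$. By complementation, it suffices to state results for $\mu\le1/2$.

Let $\DG$ be the degree sequence of the random graph $\mathcal G(n,m)$, and let $\Bm$ consist of $n$ independent ${\rm Bin}(n-1,\mu)$ variables conditioned on having sum $2m$. We study
\[
\Lambda(\dv)=\frac{\pr_{\DG}(\dv)}{\pr_{\Bm}(\dv)}
=\frac{g(\dv)\binom{2N}{2m}}{\binom Nm\prod_i\binom{n-1}{d_i}}.
\]
It is convenient to normalise the degrees by
\[
V=2m(1-\mu),\qquad z_i=\frac{d_i-d}{\sqrt V},\qquad s=\sum_i z_i^2,\qquad Z=\max_i|z_i|.
\]
McKay and Wormald established the formula
\begin{equation}\label{MW}
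\Lambda(\dv)\sim\exp\Big(\frac14-\frac14\Big(\frac{ns}{n-1}\Big)^2\Big)
\end{equation}
for nearly regular sequences in a dense range \cite{MWhigh} and a sparse range \cite{MWlow}. Liebenau and Wormald \cite[Theorem 1.4]{LW} proved it when $\mu$ is below a small constant, $d$ exceeds every power of $\log n$, and $\max|d_i-d|\le d^\alpha$ for a fixed $\alpha<3/5$. They deduced \cite[Corollary 1.5]{LW} that, for some absolute $\eps_0>0$,
\begin{equation}\label{LW}
\text{\eqref{MW} holds whenever $\mu\le1/2$, $m\to\infty$ and $\max|d_i-d|=o(n^{\eps_0}\sqrt d)$.}
\end{equation}

Other enumeration results allow more irregularity, but each restricts the sequence. Barvinok and Hartigan \cite{BH} treated dense sequences whose maximum entropy edge probabilities stay away from $0$ and $1$. Isaev and McKay \cite{IM} obtained expansions to any polynomial precision when $d$ is at least a power of $n$, under hypotheses that force all degrees to have the same order. Janson \cite{J} and Gao and Wormald \cite{GW} treated certain sparse sequences with some large degrees. For arbitrary graphical sequences, Mehrdad \cite{Me} recently estimated $g(\dv)$ within a factor $\exp(O(n\log n\log(2+d)))$. Here we compare the two models at \emph{every} sequence, with enough precision to retain the constant $e^{1/4}$.

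\subsection{Results}

Define
\[
\Pi(\dv)=\prod_{i<j}(1+z_iz_j)e^{-z_iz_j}.
\]
Every factor lies in $(0,1]$; see \eqref{pos}. Our main theorem is the following.

\begin{thm}\label{main}
Let $\mu\le1/2$.
\begin{itemize}
\item[(a)] There are an absolute constant $C$ and a function $\eps(m)\to0$ such that every sequence with $\Delta\le m$ satisfies
\[
e^{-C\Delta^3/m^2}\big(\Pi(\dv)-\eps(m)\big)\le e^{-1/4}\Lambda(\dv)\le e^{C\Delta^3/m^2}\big(\Pi(\dv)+\eps(m)\big).
\]
\item[(b)] For each $\eps\in(0,1)$ there is $C_\eps$ such that every sequence satisfies
\[
\Lambda(\dv)\le C_\eps\,e^{C_\eps\Delta^3/m^2}\,\Pi(\dv)^{1-\eps}.
\]
\item[(c)] If $(1+s)^3(1+Z)=o(\sqrt m)$ and $\min_{i\ne j}(1+z_iz_j)$ is bounded away from $0$, then $\Lambda(\dv)\sim e^{1/4}\Pi(\dv)$. In particular, \eqref{MW} holds if $m\to\infty$ and $\max|d_i-d|=o(d^{1/2}m^{1/12})$.
\end{itemize}
\end{thm}

The condition $\Delta\le m$ in (a) holds for every graphical sequence, and for every sequence if $d\ge2$. Since $\Delta^3/m^2\le4n/d^2$, part (a) gives
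\[
\max_{\dv}\big|\Lambda(\dv)-e^{1/4}\Pi(\dv)\big|\to0\qquad\text{whenever } d/\sqrt n\to\infty.
\]
Since $m\ge d^2$, part (c) extends the range $\alpha<3/5$ of \cite{LW} to all $\alpha<2/3$. It also shows that no exponent larger than $1$ is possible in (b). The factors involving $\Delta^3/m^2$ cannot be omitted, by the next result.

\begin{thm}\label{max}
Let $\mu\le1/2$ and $d\to\infty$, and put $a=d-\lfloor d\rfloor$. Then the maximum over all sequences with sum $2m$ satisfies
\[
\log\max_{\dv}\Lambda(\dv)=\frac14+\frac{a^3+(1-a)^3}{6}\cdot\frac n{d^2}+o\Big(1+\frac n{d^2}\Big).
\]
\end{thm}

Thus, for $d\to\infty$, the inequality $\pr_{\DG}(\mathcal A)=O(\pr_{\Bm}(\mathcal A))$ holds uniformly over all events $\mathcal A$ if and only if $n=O(d^2)$. When $n=o(d^2)$ the best constant is $e^{1/4}+o(1)$.

In \cite[Proposition 1.1(i)]{LW} the two models are shown to agree on events of probability $n^{-O(1)}$. The optimal scale is much smaller.

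\begin{cor}\label{events}
Let $n\to\infty$, $d\ge1$ and $\mu\le1/2$, and put $T=\sqrt m\log(1/\mu)$. If an event $\mathcal A$ has probability $e^{-o(T)}$ in either model, then $\pr_{\DG}(\mathcal A)\sim\pr_{\Bm}(\mathcal A)$. This fails if $e^{-o(T)}$ is replaced by ``at least $e^{-cT}$'', for any fixed $c>0$.
\end{cor}

\subsection{Further comments}

Products similar to $\Pi$ occur in the sparse formulae of \cite{J,GW}. Where \cite{IM} applies, it is more precise than Theorem~\ref{main}(c), and we do not improve the explicit error term of \cite{LW}. The main point is that (a) and (b) need no assumption on the spread of the degrees.

We delete the vertex whose degree is furthest from the mean. This expresses $\Lambda(\dv)$ as an explicit weight times an average of $\Lambda$ over shorter sequences. The neighbours of the deleted vertex are chosen by conditioned Bernoulli sampling, as in the algorithm of Chen, Diaconis, Holmes and Liu \cite{CDHL} for binary tables. Since the recursion is linear with nonnegative coefficients, inequalities can be proved by induction on $n$. It stops at sequences with $\max|d_i-d|=O(1+\sqrt d)$, where we use \eqref{LW} and McKay's sparse formula \cite{Mc}.

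Section~\ref{s:prelim} contains preliminaries, and Sections~\ref{s:rec} and~\ref{s:step} analyse one deletion. Parts (b) and (c) of Theorem~\ref{main} are proved in Sections~\ref{s:upper} and~\ref{s:asym}, and the remaining results in Section~\ref{s:all}.

\section{Preliminaries and notation}\label{s:prelim}

We write $r=n-1$ and
\[
D=Z\sqrt V=\max|d_i-d|,\qquad\theta=D/V,\qquad\beta=1/n+\theta,\qquad Q=\beta Z^2.
\]
With $h(n,m)=(\mu^\mu(1-\mu)^{1-\mu})^N$, define
\[
\Gamma(\dv)=\frac{g(\dv)}{\sqrt2\,h(n,m)\prod_i\binom r{d_i}}.
\]
Stirling's formula gives $\Lambda=\Gamma e^{O(1/V)}$, and $V\ge1$, so we work with $\Gamma$. The quantities $\Gamma,\Pi,V,Z,s,\beta$ are invariant under complementation, and until Section~\ref{s:all} we allow any $\mu\in(0,1)$. If $\mu\le1/2$, then $m\le V\le2m$ and $Q\le2\Delta^3/m^2$. The letters $C$ and $c$ denote positive constants that may change at each occurrence.

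By convexity, $|x-d|\le d+(1-2\mu)x$ on $[0,r]$. Together with $D\le r$ and $V\le n^2/4$, this gives
\begin{equation}\label{basic}
\sum_i|z_i|\le2\sqrt V,\quad Z\le\sqrt V,\quad s\le2D,\quad\beta s\le3Z^2,\quad\frac{Z^2}r\le\beta\le\frac{1+Z}{\sqrt V}.
\end{equation}
Either $\dv$ is regular or $D\ge1/2$; in both cases $\beta\to0$ implies $V\to\infty$. Direct calculation shows that
\begin{equation}\label{pos}
1+z_iz_j=\frac1n+\frac{d_id_j}{2m}+\frac{(r-d_i)(r-d_j)}{2(N-m)}.
\end{equation}

Let $\phi(x)=\log(1+x)-x$ and $w(x)=\min\{x^2,|x|\}$, so that $-\phi\ge w/4$. Put
\[
\Phi(z)=\sum_{i<j}\phi(z_iz_j)=\log\Pi,\qquad M=\sum_{i<j}w(z_iz_j)\le4\log(1/\Pi).
\]
With $\phi_3(x)=\phi(x)+x^2/2$, we have
\begin{equation}\label{split}
\Phi(z)=-\tfrac14\|z\|_2^4+\Phi_3(z),\qquad\Phi_3(z)=\tfrac14\sum_iz_i^4+\sum_{i<j}\phi_3(z_iz_j).
\end{equation}
If $Z\le3/4$, then $\Phi_3(z)=O(Z^2(s+s^2))$.

\begin{lemma}\label{known}
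Fix $K$. If $V\to\infty$ and $Z^2\le K\beta$, then $\Gamma\sim e^{1/4}\Pi$.
\end{lemma}
\begin{proof}
Assume $\mu\le1/2$. We have $D=O(1+\sqrt d)$, $s\le3K$ and $Z\to0$, so $\Pi\sim e^{-s^2/4}$. For $d\ge1$, apply \eqref{LW}. For $d<1$ the degrees are bounded, and McKay \cite{Mc} showed that then, as $m\to\infty$,
\[
g(\dv)\sim\frac{(2m)!}{m!\,2^m\prod d_i!}e^{-\lambda-\lambda^2},\qquad\lambda=\frac1{4m}\sum_id_i(d_i-1).
\]
Stirling's formula gives $\log\Gamma=-\lambda-\lambda^2+\lambda d+d/2-d^2/4+o(1)$. This is $1/4-s^2/4+o(1)$, since $s=2\lambda+1-d+o(1)$.
\end{proof}

The next lemma is a version of the standard generating function bound on $g(\dv)$; compare \cite{BH}.

\begin{lemma}\label{crude}
Always $\Gamma\le\Pi e^{O(V)}$. If $\beta\to0$, then $\Gamma\le\Pi e^{o(V)}$.
\end{lemma}
\begin{proof}
Assume $\mu\le1/2$ and let $p_i=d_i/r$. In the expansion of
\[
\prod_{i<j}\Big(\frac{p_ip_j}\mu+\frac{(1-p_i)(1-p_j)}{1-\mu}\Big)=\prod_{i<j}\Big(1+\frac nrz_iz_j\Big),
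\]
each graph with degree sequence $\dv$ contributes $\prod_ip_i^{d_i}(1-p_i)^{r-d_i}/h(n,m)$. The product is at most $\Pi$, because $\phi(nx/r)\le\phi(x)$ and $\sum_{i<j}z_iz_j\le0$. Also $\pr({\rm Bin}(r,p_i)=d_i)\ge(1+d_i)^{-C}$. Hence $\Gamma\le\Pi(1+d)^{Cn}$. This proves the first claim, and the second when $d\to\infty$.

It remains to consider $\beta\to0$ with $d=O(1)$. Then $V\sim2m$, $\Delta=o(m)$ and $\Delta=o(n)$, so
\[
h(n,m)\prod_i\binom r{d_i}=(2m/e)^me^{o(m)}\Big/\prod_id_i!.
\]
Choose $\Delta_0\to\infty$ with $\Delta_0\Delta=o(m)$, and put $I=\{i:d_i>\Delta_0\}$ and $B=\sum_{i\notin I}d_i$. The generating function $\prod_{i<j}(1+t_it_j)$ is bounded coefficientwise by
\[
\exp\Big(\frac{t_0^2}2+t_0\sum_{i\in I}t_i\Big)\prod_{\{i,j\}\subseteq I}(1+t_it_j),\qquad t_0=\sum_{i\notin I}t_i.
\]
So $g(\dv)$ is at most $B!/\prod_{i\notin I}d_i!$ times the coefficient of $t_0^B\prod_{i\in I}t_i^{d_i}$ in this expression. Bound that coefficient by evaluating at $t_0=B/\sqrt{2m}$ and $t_i=d_i/\sqrt{2m}$, and apply Stirling's formula to $B!$ and to $d_i!$ for $i\in I$. This gives
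\[
\log\Gamma\le\sum_{\{i,j\}\subseteq I}\phi(d_id_j/2m)+o(m).
\]
For pairs in $I$ we have $d_id_j/2m\sim z_iz_j$, so $\phi(d_id_j/2m)=\phi(z_iz_j)+o(|z_iz_j|)$. For other pairs, $z_iz_j=o(1)$, so $\phi(z_iz_j)=o(|z_iz_j|)$. Finally $\sum|z_iz_j|=O(V)$.
\end{proof}

We also need a local estimate for sums of Bernoulli variables. Let $r\ge3$, $0<k<r$, $\alpha=k/r$ and $\sigma^2=r\alpha(1-\alpha)$. For independent Bernoulli variables $\xi_1,\ldots,\xi_r$ with means $\alpha+b_j$, put
\[
R(\bv)=\frac{\pr(\sum\xi_j=k)}{\pr({\rm Bin}(r,\alpha)=k)},\qquad\rho(\bv)=\frac{|\sum b_j|+\|\bv\|_2}\sigma.
\]

\begin{lemma}\label{local}
We have $R(\bv)=O\big(\sigma(1+\sum{\rm Var}\,\xi_j)^{-1/2}\big)$. If $\rho=\rho(\bv)$ is less than a small absolute constant, then $R(\bv)=1+O(\rho^2)$, and more precisely
\[
\log R(\bv)=\frac{\|\bv\|_2^2-(\sum b_j)^2}{2\sigma^2}+O\bigg(\rho^2\Big(\frac1r+\rho^2+\frac{|\sum b_j|+\|\bv\|_\infty}{\sigma^2}\Big)\bigg).
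\]
\end{lemma}
\begin{proof}
The denominator $P_0$ of $R$ has order $1/\sigma$. The first bound follows from Fourier inversion and
\begin{equation}\label{char}
|1+p(e^{it}-1)|\le\exp\big(-p(1-p)|e^{it}-1|^2/2\big).
\end{equation}
Fourier inversion also gives $R=\sum_lK_le_l(\bv)$, where $e_l$ is the elementary symmetric polynomial and
\[
K_l=\frac1{2\pi P_0}\int_{-\pi}^\pi e^{-ikt}(e^{it}-1)^l\big(1+\alpha(e^{it}-1)\big)^{r-l}dt.
\]
Equivalently, $K_l$ is the mean of $\prod_{j\le l}(\chi_j-\alpha)/(\alpha(1-\alpha))$, where $\chi$ is the indicator vector of a uniform $k$-subset. Thus
\[
K_0=1,\quad K_1=0,\quad K_2=-\frac r{(r-1)\sigma^2},\quad K_3=\frac{2r^2(1-2\alpha)}{(r-1)(r-2)\sigma^4}.
\]
Moreover $|K_l|\le(C\sqrt l/\sigma)^l$. For $l\le r/2$ this follows from \eqref{char}, and for larger $l$ from $|K_l|\le C\sigma2^l$ and $l\ge2\sigma^2$.

For complex $t$ we have $|\prod(1+tb_j)|\le\exp(|t\sum b_j|+|t|^2\|\bv\|_2^2/2)$. Cauchy's estimate on $|t|=\sqrt l/(\rho\sigma)$ gives $|e_l|\le(C\rho\sigma/\sqrt l)^l$. So the terms with $l\ge4$ total $O(\rho^4)$. Newton's identities for $e_2$ and $e_3$ finish the proof.
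\end{proof}

\section{A recursive relation}\label{s:rec}

Suppose that $Z>0$ and that $\beta$ is less than a small absolute constant. Fix a vertex $v$ with $|z_v|=Z$. Unless stated otherwise, $i$ and $j$ now range over the other $r$ vertices. Put
\[
k=d_v,\quad\alpha=\frac kr,\quad\sigma^2=r\alpha(1-\alpha),\quad p_j=\frac{d_j}r,\quad p=\frac1r\sum_jp_j,\quad q=1-p,
\]
\[
x_j=\frac{(\alpha-p)(p_j-p)}{pq},\qquad L=-\sum_j\phi(x_j),\qquad\pi_j=\frac{\alpha p_j}{p(1+x_j)},\qquad b_j=\pi_j-\alpha.
\]
Here $1+x_j=\alpha p_j/p+(1-\alpha)(1-p_j)/q$, so $\pi_j\in[0,1]$. Also $\sum x_j=0$, so $\prod(1+x_j)=e^{-L}$. Write $R=R(\bv)$. If $k\in\{0,r\}$, then $\bv=0$; we set $R=1$ and $\rho=0$, and all the estimates for $R$ below are trivial. If some $1+x_j=0$, or if $R=0$, then $g(\dv)=0$, and we exclude these cases.

Let $\xi$ consist of independent Bernoulli variables with means $\pi_j$, conditioned on $\sum\xi_j=k$. Let $\dv'=(d_j-\xi_j)_{j\ne v}$, which is a sequence of length $r$. Primes will denote quantities defined from $\dv'$, and $\ex$ denotes expectation over $\xi$.

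\begin{lemma}\label{rec}
We have $\Gamma(\dv)=e^{\kappa-L}R\,\ex\,\Gamma(\dv')$, where $\kappa=O(Q)$ is given by
\begin{equation}\label{kappa}
\kappa=r^2\Big(pf\Big(\frac\alpha{rp}\Big)+qf\Big(\frac{1-\alpha}{rq}\Big)-f\Big(\frac1r\Big)\Big),\qquad f(t)=\sum_{l\ge1}\frac{t^{2l+1}}{2l(2l+1)}.
\end{equation}
\end{lemma}
\begin{proof}
Sum over the neighbourhoods of $v$, and use $\binom{r-1}{d_j-\xi_j}=\binom r{d_j}p_j^{\xi_j}(1-p_j)^{1-\xi_j}$. When $\sum\xi_j=k$,
\[
\prod_jp_j^{\xi_j}(1-p_j)^{1-\xi_j}=\frac{p^kq^{r-k}e^{-L}}{\alpha^k(1-\alpha)^{r-k}}\prod_j\pi_j^{\xi_j}(1-\pi_j)^{1-\xi_j}.
\]
This gives the identity with $e^\kappa=p^kq^{r-k}h(r,m-k)/h(n,m)$. To obtain \eqref{kappa}, apply
\[
(a+\tfrac t2)\log(a+\tfrac t2)-(a-\tfrac t2)\log(a-\tfrac t2)=t\log a+t-2af(t/2a)
\]
with $(a,t)=(r^2p/2,k)$, $(r^2q/2,r-k)$ and $(r^2/2,r)$. The arguments of $f$ in \eqref{kappa} are $O(\beta)$, the third is the weighted mean of the first two, and $f''(t)=O(t)$. Hence $\kappa=O(\beta(\alpha-p)^2/pq)=O(Q)$.
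\end{proof}

To describe $\dv'$, define
\[
y_j=z_j+\frac{z_v}r,\quad u_j=\frac{\xi_j-\alpha}{\sqrt V},\quad\hat s=\|y\|_2^2=s-Z^2-\frac{Z^2}r,\quad\nu=\frac{\sigma^2}V,\quad A=\frac V{V'}.
\]
Then $\sum y_j=\sum u_j=0$, and
\begin{equation}\label{new}
z'=\sqrt A\,(y-u),\qquad\|u\|_2^2=\nu,\qquad\|u\|_1=2\nu\sqrt V.
\end{equation}
We have $k/m=2/n+2(1-\mu)z_v/\sqrt V$ and $(r-k)/(N-m)=2/n-2\mu z_v/\sqrt V$. It follows that
\begin{equation}\label{A}
A=1+2\gamma+O(\beta^2),\qquad\gamma:=\frac1n+\frac{(1-2\mu)z_v}{\sqrt V}=\nu+\frac{Z^2}r\le\beta.
\end{equation}
Next, $\alpha-p=nz_v\sqrt V/r^2$, $p_j-p=y_j\sqrt V/r$ and $pq=(1+O(\beta))\mu(1-\mu)$. Therefore
\begin{equation}\label{xb}
x_j=(1+O(\beta))z_vy_j,\qquad b_j^0:=(1+x_j)b_j=\frac{\alpha(1-\alpha)(p_j-p)}{pq}=(1+O(\beta))\nu\sqrt V\,y_j,
\end{equation}
where the factors $1+O(\beta)$ do not depend on $j$. In particular $\sum b_j^0=0$. Using \eqref{xb} when $x_j\ge-1/2$, and $|b_j|\le1\le\beta V/D$ otherwise, we obtain
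\begin{equation}\label{bb}
b_j=O(\beta\sqrt V|y_j|),\qquad b_j-b_j^0=O\big((\beta V/D)\,w(x_j)\big).
\end{equation}

Let $X_{ij}=z_i'z_j'$ and $X_{vj}=x_j$. For all pairs, including those containing $v$,
\begin{equation}\label{prod}
X_{ij}=z_iz_j+O\big(\beta(1+|z_iz_j|)\big),\qquad1+X_{ij}\le(1+C\beta)(1+z_iz_j).
\end{equation}
The first estimate follows from \eqref{new} and \eqref{xb}. The second follows from \eqref{pos} and the formula for $1+x_j$, because neither $d_j$ nor $r-d_j$ increases on passing to $\dv'$.

\begin{lemma}\label{bsize}
\begin{itemize}
\item[(a)] If $Z\ge\sqrt V/n$, then $\sigma^2\le\sum\pi_j(1-\pi_j)+O(L)$, and so $R=O(\sqrt{1+L})$.
\item[(b)] If every $1+x_j$ is at least a positive constant, then
\[
\textstyle\sum b_j=O(\nu\sqrt VZ\hat s),\qquad\|\bv\|_2=O(\nu\sqrt{V\hat s}),\qquad\|\bv\|_\infty=O(\nu\sqrt VZ).
\]
Hence $\rho(\bv)^2=O(\psi)$, where $\psi=\beta\hat s(1+Z^2\hat s)$.
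\end{itemize}
\end{lemma}
\begin{proof}
We have $\sigma^2-\sum\pi_j(1-\pi_j)=\sum b_j^2-(1-2\alpha)\sum(b_j-b_j^0)$. In (a), $\beta V/D\le2$, so \eqref{bb} and $|b_j|\le1$ show that both sums are $O(\sum w(x_j))=O(L)$. Now use Lemma~\ref{local}. Part (b) follows from \eqref{xb} and $\sum b_j=-\sum b_j^0x_j/(1+x_j)$.
\end{proof}

Exponential moments are computed by tilting. For a real vector $\tau$ with $\|\tau\|_\infty=O(1)$, let $b_j^\tau=\pi_je^{\tau_j}/(1-\pi_j+\pi_je^{\tau_j})-\alpha$. Then
\begin{equation}\label{tilt}
\begin{split}
R\,\ex\,e^{\sum\tau_j(\xi_j-\alpha)}&=R(\bv^\tau)\prod_j(1-\pi_j+\pi_je^{\tau_j})e^{-\alpha\tau_j}\\
&=R(\bv^\tau)\exp\Big(\ip\tau\bv+O\Big(\sum_j\pi_j(1-\pi_j)\tau_j^2\Big)\Big).
\end{split}
\end{equation}

\section{The effect of deleting one vertex}\label{s:step}

We next show that $\Pi$ nearly satisfies the recursion. Put
\[
J=\kappa-L+\log R+\Phi(z')-\Phi(z),\qquad W=\ip yu-\nu\hat s,\qquad S=1+\hat s,\qquad\delta=QS^2.
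\]

\begin{lemma}\label{step}
Fix $\eta>0$. Suppose that $1+z_iz_j\ge\eta$ for all pairs of distinct vertices, that $\beta\le Z^2$, and that $\beta$ and $\psi$ are sufficiently small. The following hold, with constants depending on $\eta$.
\begin{itemize}
\item[(a)] $s'=s-Z^2+\nu-2AW+O(QS)$.
\item[(b)] If $|t|\beta$ and $t^2\beta^2\hat s$ are sufficiently small, then $\log\ex\,e^{tW}=O(\delta+|t|Q\hat s+t^2\beta^2\hat s)$.
\item[(c)] $\ex\,e^{2J}\le e^{O(\delta)}$. If $\delta\le1$, then $\ex\,e^J=1+O(\delta)$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{basic} we have $\beta S\le4Z^2$ and $\beta^2S^3\le4\delta$. By \eqref{prod}, every $1+x_j\ge\eta/2$. From \eqref{new} and \eqref{A},
\begin{equation}\label{sprime}
s'-\hat s=A(\hat s+\nu-2\nu\hat s-2W)-\hat s=\nu-2AW+O(QS),
\end{equation}
which proves (a).

\smallskip\noindent\emph{Linear forms.}
Let $a$ be a vector with $\sum a_j=0$, $\|a\|_2^2\le\hat s$ and $\|a\|_\infty\le4Z$. Let $t$ be as in (b), and put $\tau=ta/\sqrt V$ and $\delta_t=\delta+t^2\beta^2\hat s$. Then $\|\tau\|_\infty\le4|t|\beta$. We have
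\[
\pi_j(1-\pi_j)=\alpha(1-\alpha)+O(|b_j|)=O(\nu\beta V),\qquad b_j^\tau-b_j=\pi_j(1-\pi_j)\big(\tau_j+O(\tau_j^2)\big).
\]
Since $\sum\tau_j=0$, Lemma~\ref{bsize}(b) gives
\[
\|\bv^\tau-\bv\|_2=O(|t|\beta\nu\sqrt{V\hat s}),\qquad\|\bv^\tau\|_\infty=O(\nu\sqrt VZ),\qquad\textstyle\sum(b_j^\tau-b_j)=O(|t|\nu\hat s).
\]
Using \eqref{xb} and $\hat s/V\le2\beta$, we deduce that
\[
\frac{\|\bv^\tau\|_2^2}{\sigma^2}=\nu\hat s+O(\delta_t),\quad\frac{(\sum b_j^\tau)^2}{\sigma^2}=O(Q\hat s^2+t^2\beta^2\hat s),\quad\frac{|\sum b_j^\tau|+\|\bv^\tau\|_\infty}{\sigma^2}=O(\beta S+|t|\beta).
\]
So $\rho(\bv^\tau)^2=O(\beta\hat s+Q\hat s^2+t^2\beta^2\hat s)$ is small, and Lemma~\ref{local} yields $\log R(\bv^\tau)=\nu\hat s/2+O(\delta_t)$. Taking $t=0$, and then using \eqref{tilt}, we obtain
\begin{equation}\label{mgf}
\log R=\nu\hat s/2+O(\delta),\qquad\log\ex\,e^{t\ip au}=t\ip a\bv/\sqrt V+O(\delta_t).
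\end{equation}
Here $\ip a\bv/\sqrt V=O(\nu\hat s)$ in general, and $\ip y\bv/\sqrt V=\nu\hat s+O(Q\hat s)$. This proves (b). Note that any $t=O(S)$ is permitted, since $\beta S\le\beta+\psi$ and $\beta^2S^2\hat s=O(\psi)$. For such $t$ we have $\delta_t=O(\delta)$.

\smallskip\noindent\emph{Pairs containing $v$.}
Replacing $x_j$ by $z_vy_j$ changes $L$ by $O(Q\hat s)$. Now shift the numbers $z_vy_j$ by $-Z^2/r$, to reach $z_vz_j$. During the shift, their sum has modulus at most $Z^2$ and their sum of squares is at most $Z^2(s-Z^2)$. As $\phi'(x)=-x+x^2/(1+x)$, it follows that
\begin{equation}\label{vpairs}
\Big|L+\sum_j\phi(z_vz_j)\Big|\le Q+O\big(Q(s-Z^2)\big)=O(\delta).
\end{equation}

\smallskip\noindent\emph{Other pairs.}
Consider a point $Y$ on the polygonal path through $(z_j)_{j\ne v}$, $y$, $y-u$ and $z'$. It has $\|Y\|_2^2=O(S)$ and $\|Y\|_\infty=O(Z)$, and $1+Y_iY_j\ge\eta/2$ as in \eqref{prod}. Since $\phi_3'(x)=O(w(x))$ and $\phi_3''(x)=O(|x|)$,
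\[
\partial_i\Phi_3(Y)=O\big(S|Y_i|\min\{1,Z|Y_i|\}\big),
\]
and the Hessian of $\Phi_3$ at $Y$ has operator norm $O(SZ^2)$. Thus the first and third segments change $\Phi_3$ by $O(\delta)$, and the second changes it by $-\ip{\nabla\Phi_3(y)}u+O(\delta)$. Also $\sum_jz_j^2=\hat s+Z^2/r$. Now combine \eqref{split} with \eqref{sprime}--\eqref{vpairs}. The term $\nu\hat s/2$ in $\log R$ cancels against a term in $-s'^2/4$, leaving
\[
J=U-\tfrac14(s'-\hat s)^2+O(\delta),\qquad U=A\hat sW-\ip{\nabla\Phi_3(y)}u.
\]
After centring the gradient, we can write $\ip{\nabla\Phi_3(y)}u=t\ip au$, with $a$ as above and $t=O(S\min\{1,Z^2\})$. So (b), \eqref{mgf} and the Cauchy--Schwarz inequality give $\ex\,e^{\pm2U}\le e^{O(\delta)}$. This proves the upper bounds in (c).

If $\delta\le1$, then (b) with $t=\pm1$ gives $\ex W^2=O(\delta)$. Hence $\ex(s'-\hat s)^2=O(\delta)$ and $\ex J\ge-C\delta$. Jensen's inequality completes the proof.
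\end{proof}

\section{All sequences: proof of Theorem~\ref{main}(b)}\label{s:upper}

Fix $\eps\in(0,1)$. We need a one-sided version of Lemma~\ref{step} with much weaker hypotheses.

\begin{lemma}\label{super}
There is $K_0=K_0(\eps)$ such that if $\beta\le\min\{1,Z^2\}/K_0$, $M\le V/K_0$ and $g(\dv)>0$, then
\[
e^{\kappa-L}R\,\ex\,\Pi(\dv')^{1-\eps}\le\Pi(\dv)^{1-\eps}\exp(K_0Q-\eps L/2).
\]
\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $K_0\to\infty$, so that $\beta\to0$, $\beta=o(Z^2)$ and $M=o(V)$. It suffices to prove the inequality along a subsequence, with $O(Q)$ in place of $K_0Q$. By complementation, assume $z_v=Z$.

First suppose $L=O(1)$. Then the $x_j$ are bounded, and bounded away from $-1$. The least product $z_iz_j$ involves $v$, so by \eqref{prod} all $1+z_iz_j$ are bounded away from $0$. Also $Z^2\hat s=O(L)$, whence $\psi=o(L)$ and $\delta=O(Q)+o(L)$. Lemmas~\ref{local} and~\ref{bsize}(b) give $\log R=o(L)$. The left side divided by $\Pi^{1-\eps}$ is $(e^{\kappa-L}R)^\eps\,\ex\,e^{(1-\eps)J}$, so Lemma~\ref{step}(c) suffices.

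Now suppose $L\to\infty$. The same quotient equals
\begin{equation}\label{quot}
e^{\kappa-\eps L}R\,\ex\exp\Big((1-\eps)\sum\big(\phi(X_{ij})-\phi(z_iz_j)\big)\Big),
\end{equation}
where the sum is over all pairs, including those containing $v$.

\smallskip\noindent\emph{Step 1: removing the singularity of $\phi$.}
Fix a small $\eta>0$. Let $\phi_*$ equal $\phi$ on $[-1+\eta,\infty)$, and continue along the tangent line to the left. As a function of $\log(1+x)$, the difference $\phi-\phi_*$ has derivative in $[0,1]$, and it vanishes for $1+x\ge\eta$. By \eqref{prod}, the sum in \eqref{quot} therefore exceeds the corresponding sum for $\phi_*$ by at most $C\beta$ times the number of pairs with $1+z_iz_j<\eta$.

Take such a pair, with $z_i>0>z_j$. Then $1+x_j<2\eta$, which is true of $O(L/\log(1/\eta))$ vertices $j$. Also $Z|z_j|\le1$, so $z_i\ge Z/2$, which is true of $O(\sqrt V/Z)$ vertices $i$. Finally $Z\ge1/2$, so $\beta\le2Z/\sqrt V$. Thus we can fix $\eta$ so that replacing $\phi$ by $\phi_*$ costs at most $\eps L/4$.

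\smallskip\noindent\emph{Step 2: linearising.}
By concavity, the new sum is at most $\sum f_{ij}(X_{ij}-z_iz_j)$, where
\[
f_{ij}=\phi_*'(z_iz_j)=O(\min\{|z_iz_j|,1\}),\qquad f_{ij}=-z_iz_j+O(w(z_iz_j)).
\]
With indices again different from $v$, define
\[
\ell=\sum_jw(Zz_j),\qquad M_0=\sum_{i<j}w(z_iz_j),\qquad s_0=\sum_jz_j^2,\qquad a_j=\sum_{i\ne j}f_{ij}z_i.
\]
The negative $z_j$ have $Z|z_j|\le1$ and total modulus at least $Z$, so $\ell\ge Z^4/r$. Hence \eqref{xb} gives $\sum w(x_j)=O(\ell)$ and $\ell=O(L+Q)$. Also $\beta s_0\le\beta\ell\max\{1,Z^{-2}\}=o(\ell)$. The estimates for $f_{ij}$, together with $\sum_jz_j=-Z$, give
\begin{equation}\label{abounds}
a_j=O(\min\{\sqrt V,\ell/Z\}),\qquad\sum|a_jz_j|=O(M_0),\qquad\sum a_j=O(Z(s_0+M_0)),
\end{equation}
and $\sum_jf_{vj}=O(Z^2+\ell)$. By \eqref{xb}, the pairs containing $v$ thus contribute $O(Q+\beta\ell)$.

Put $\tilde u_j=u_j-Z/r$, so that $\|\tilde u\|_1\le3\beta\sqrt V$ and $\|\tilde u\|_2^2\le\beta$. The other pairs contribute exactly
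\[
\frac{A-1}2\sum_ja_jz_j-A\ip a{\tilde u}+A\sum_{i<j}f_{ij}\tilde u_i\tilde u_j.
\]
Apply \eqref{tilt} with $\tau_j=-(1-\eps)Aa_j/\sqrt V=O(1)$. For the linear term, use \eqref{xb}, \eqref{bb} and $(A-1)/2-A\nu=Z^2/r+O(\beta^2)$. Here \eqref{abounds} bounds $\sum|a_j|w(x_j)$ by both $O(\ell^2/Z)$ and $O(Z(M_0+\ell))$. For the quadratic term, use $\pi_j(1-\pi_j)=O(\beta V/r+\beta\sqrt V|z_j|)$. We find that the logarithm of \eqref{quot} is at most
\begin{equation}\label{total}
-\tfrac34\eps L+\log R(\bv^\tau)+o(\ell)+O(Q+T_1+\cdots+T_6),
\end{equation}
where
\begin{align*}
T_1&=Z^2M_0/r,&T_2&=\beta^2M_0,&T_3&=\beta\min\{\ell^2/Z^2,M_0\},\\
T_4&=\frac\beta r\sum_ja_j^2,&T_5&=\beta M_0\ell/D,&T_6&=\max_\xi\sum_{i<j}|f_{ij}\tilde u_i\tilde u_j|.
\end{align*}

\smallskip\noindent\emph{Step 3: the error terms.}
Since $w(z_iz_j)\le(|z_i|/Z)w(Zz_j)$, we have $M_0\le(\ell/Z)\sum|z_i|$. This gives $\beta M_0\le3\ell$, so $T_2=o(\ell)$. Also $Z\sum|z_i|\le\ell+\sqrt{r\ell}$, so $T_1\le\ell(\ell/r+\sqrt{\ell/r})$. On the other hand $T_1\le rM_0/V=o(r)$. Together these give $T_1=o(\ell)$.

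Suppose $Z\ge\sqrt V/n$, so that $\beta\le2Z/\sqrt V$. Then $T_3\le2\ell\sqrt{M_0/V}$ and $T_5\le2\ell M_0/V$ are both $o(\ell)$. The mean of the $|z_j|$ is at most $2$, so $r^{-1}\sum|a_j|=O(\sum w(z_i))$. From
\[
\Big(\sum w(z_i)\Big)^2\le2M_0+Z\sum w(z_i)
\]
we get $\sum w(z_i)=o(\sqrt V)$. Hence $T_4=o(\beta\sqrt V\ell/Z)=o(\ell)$. Finally,
\[
T_6=O\big(\max_\xi\|\tilde u\|_1\|\tilde u\|_2\sqrt\ell\big)=O(\sqrt{Q\ell}).
\]

Suppose instead that $Z<\sqrt V/n\le1/2$. Then $\beta\le2/n$, $\ell=Z^2s_0$, $M_0\le s_0^2$ and $a_j=O(s_0|z_j|)$. Since $s_0^2\le2M_0+Z^2s_0$, we have $s_0=o(n)$. Using $s_0\le rZ^2$ and $s_0\le2D$, each of $T_3,T_4,T_5$ is $O(\beta s_0\ell)=o(\ell)$. Also $T_6=O(\beta s_0)=o(\ell)$. In this case Lemma~\ref{bsize}(b) applies and gives $|\sum b_j|+\|\bv\|_2^2=O(\sigma^2\beta\hat s)=o(\sigma^2)$.

In both cases, then, $\sigma^2=O(L+\sum\pi_j(1-\pi_j))$; in the first case this is Lemma~\ref{bsize}(a). A bounded tilt changes each variance by a bounded factor, so Lemma~\ref{local} gives $R(\bv^\tau)=O(\sqrt L)$. Thus \eqref{total} is at most $-\frac34\eps L+o(L)+O(Q+\sqrt{QL})$, which is at most $-\eps L/2+O(Q)$.
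\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
We choose, in this order, small constants $\eps_1,\theta_0,\theta_1>0$ and large constants $K,C_*$, all depending on $\eps$. With $\log^+=\max\{\log,0\}$, put
\[
G=2K_0Q+\eps_1D\log^+(\theta/\theta_1).
\]
Since $D\theta^2\le Q$, we have $G=O(Q)$. So it suffices to prove $\Gamma\le C_*e^G\Pi^{1-\eps}$, which we do by induction on $n$. We may assume $g(\dv)>0$.

Three cases need no induction. If $Z^2<K\beta$, use Lemma~\ref{known} for large $V$ and Lemma~\ref{crude} for bounded $V$. If $\theta\ge\theta_0$, then $G\ge\eps_1\theta_0V\log(\theta_0/\theta_1)$, and Lemma~\ref{crude} suffices when $\theta_1$ is small. From now on $Z^2\ge K\beta$ and $\theta<\theta_0$. Since $Z^2=D\theta$, it follows that $n>D\ge K$ and $\beta\le2\theta_0$. If $M>V/K_0$, then $\Pi^\eps\le e^{-\eps V/(4K_0)}$, and the second part of Lemma~\ref{crude} suffices when $\theta_0$ is small.

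Otherwise Lemmas~\ref{rec} and~\ref{super} apply. The induction closes if, for every $\xi$,
\begin{equation}\label{G}
G'\le G-K_0Q+\eps L/2.
\end{equation}
We have $D'\le\sqrt V\|y\|_\infty+1\le D+2$ and $V'\ge V/2$. If $\|y\|_\infty\le Z/5$, then $D'\le D/4$. Hence $Q'\le Q/2$ and $\theta'\le\theta$, which gives \eqref{G}.

If $\|y\|_\infty>Z/5$, then \eqref{xb} gives
\[
L\ge c\min\{Z^4,Z^2\}\ge cQ\min\{K,1/(2\theta_0)\}.
\]
As $Q'=O(Q)$, we can ensure that $K_0Q+2K_0Q'\le\eps L/4$. The second term of $G'$ vanishes unless $\theta'>\theta_1$, in which case $\theta\ge\theta_1/4$. For $K$ large we then have $\beta\le2\theta$ and $Z^2\ge1+\log(1/\theta_1)$. Since $\theta'\le1$ and $\log(\theta'/\theta)\le2/D+C\theta$,
\[
D'\log^+(\theta'/\theta_1)-D\log^+(\theta/\theta_1)\le2\log(1/\theta_1)+2+CD\theta\le C'L,
\]
with $C'$ absolute. Taking $\eps_1=\eps/(4C')$ proves \eqref{G}.
\end{proof}

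\section{The asymptotic formula: proof of Theorem~\ref{main}(c)}\label{s:asym}

Put $F=\Gamma/(e^{1/4}\Pi)$. Lemma~\ref{rec} states that $F=\ex(e^JF')$. We first treat the class $\mathcal R$ of sequences with
\[
s\le2V^{1/5}\qquad\text{and}\qquad Z+sV^{-1/4}\le3/4.
\]
For large absolute constants $K$ and $B$, put $\Theta=(s+K)^3/\sqrt V$ and $H=\Theta\exp(B\Theta^5)$.

\begin{lemma}\label{barrier}
For each $\eps\in(0,1)$ there is $C_1$ such that $|F-1|\le\eps+C_1H$ on $\mathcal R$.
\end{lemma}
\begin{proof}
On $\mathcal R$ we have $1+z_iz_j\ge7/16$ and $\beta\le2/\sqrt V$, and the bound of Section~\ref{s:upper} gives $0\le F\le Ce^{Cs^2}$. Choose $V_1$ large in terms of $\eps,K,B$, and then $C_1$ large. The claim is immediate if $V\le V_1$, and also if $s>V^{1/5}$, since then $H\ge e^{\sqrt V}$. If $V>V_1$ and $Z^2<K^2\beta$, it follows from Lemma~\ref{known}.

So assume $V>V_1$, $s\le V^{1/5}$ and $Z^2\ge K^2\beta$, and use induction on $n$. Below, $o(1)$ refers to $V\to\infty$. Both $\psi$ and $\delta$ are $O(V^{-1/10})$, so Lemma~\ref{step} applies. Since $|W|\le\sqrt{\beta s}+\beta s$, its part (a) gives $s'=s-Z^2+o(1)$ and $s'-s=O(Z)$. Also $Z'\le Z+O(V^{-1/2})$. If $Z\le1/2$, these imply $\dv'\in\mathcal R$. If $Z>1/2$, then $s'V'^{-1/4}\le(s-1/6)V^{-1/4}$, and again $\dv'\in\mathcal R$.

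We next observe that $\gamma s\le2Z^2$. As $s/n\le Z^2$, by symmetry we need only consider $\mu<1/2$ and $z_v=Z$. Summing $(Z-z_i)(z_i+d/\sqrt V)\ge0$ over all vertices gives $s\le Z\sqrt V/(1-\mu)$, and the observation follows from \eqref{A}.

Let $Y=\log(\Theta'/\Theta)$. By \eqref{A} and Lemma~\ref{step}(a), we have $Y=O(Z/(s+K))$ and
\[
(s+K)Y\le3(s'-s)+(s+K)(\gamma+O(\beta^2))\le-Z^2-6AW+O(Z^2/K)+o(Z^2).
\]
Put $\lambda=1+5B\Theta^5$ and $\zeta=Z^2/(s+K)$. Since $\log(H'/H)\le\lambda(Y+O(Y^2))$ and $Y^2=O(\zeta/K)$, for large $K$ we obtain
\[
\log(H'/H)\le-\tfrac34\lambda\zeta-6A\lambda W/(s+K).
\]
Now $t=-12A\lambda/(s+K)$ is $O(V^{3/10})$, so Lemma~\ref{step}(b) gives $\log\ex\,e^{tW}=O(\delta)+o(\lambda\zeta)$. Also $\delta\le2\Theta\zeta$. By Lemma~\ref{step}(c) and the Cauchy--Schwarz inequality,
\[
\ex(e^JH')\le H\exp(C\Theta\zeta-\lambda\zeta/2)
\]
with $C$ absolute. Choose $B$ so that $C\Theta\le\lambda/4$ for all $\Theta>0$. As $\zeta\le1$, the right side is then at most $H(1-\zeta/5)$. The induction hypothesis and Lemma~\ref{step}(c) give
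\[
|F-1|\le|\ex\,e^J-1|+\eps\,\ex\,e^J+C_1\ex(e^JH')\le\eps+O(\Theta\zeta)+C_1H(1-\zeta/5).
\]
Since $H\ge\Theta$, this is at most $\eps+C_1H$ when $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Apply the recursion repeatedly for as long as $Z>1/2$. Suppose that the hypotheses of (c) hold at the current step. Then $\beta=O(Z/\sqrt V)$, and both $\psi$ and $\delta$ are $O((1+s)^2(1+Z)Z^2/\sqrt V)=o(1)$. Lemma~\ref{step} gives $s'\le s-Z^2/2$. By \eqref{new}, \eqref{A} and \eqref{prod}, the increase in $Z$, the change in $\log V$, and the decrease in $\min z_iz_j$ are each at most $O(Z^2/\sqrt V)$.

Along any run of such steps, the values of $Z^2$ sum to at most twice the initial $s$. So these changes total $o(1)$, and the hypotheses persist. The errors $\delta$ total $O((1+s)^3(1+Z)/\sqrt V)=o(1)$, in terms of the initial parameters. Every run ends in $\mathcal R$ with $\Theta=o(1)$, where $F=1+o(1)$ by Lemma~\ref{barrier}. At each step, $F$ is $1+O(\delta)$ times a weighted average of values $F'$. Hence $F=1+o(1)$ initially.

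If $D=o(d^{1/2}m^{1/12})$, then $s\le2D^2/d=o(m^{1/6})$, and $Z^2=o(m^{-1/3})$ because $d\le\sqrt m$. So the first assertion applies, with $\Phi_3(z)=o(1)$ and $s^2/n=o(1)$. This gives \eqref{MW}.
\end{proof}

\section{The uniform formula and its consequences}\label{s:all}

Throughout this section $\mu\le1/2$, and we pass to subsequences freely.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Consider any family of sequences with $m\to\infty$ and $\Delta\le m$. If $\Pi\to0$, part (b) with $\eps=1/2$ suffices. So assume that $\Pi$ is bounded away from $0$. Then so is every $1+z_iz_j$, and $M=O(1)$. If $Z=O(1)$, then $s^2-Z^2s=O(M)$, so $s=O(1)$ and (c) applies.

Suppose $Z\to\infty$. Since $M=O(1)$, we have $Z^2(s-Z^2)=O(1)$. This rules out $d<1/2$: in that case $(d_j-d)^2\ge d_j/4$ and $\sum_{j\ne v}d_j\ge m$, which would give $s-Z^2\ge1/8$. So $V\ge n/4$. As $s-Z^2\ge Z^2/r$, we get $Z^4=O(n)$ and $\beta\to0$.

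Now $\psi\to0$, so $R\to1$. Also $s'\le2A(\hat s+\nu)\to0$, so $\Gamma(\dv')\to e^{1/4}$ uniformly, by (c). The pairs avoiding $v$ contribute $o(1)$ to $\Phi$, and \eqref{vpairs} gives $|L+\Phi(z)|\le Q+o(1)$. By Lemma~\ref{rec},
\[
\log\Gamma=\tfrac14+\log\Pi+O(Q)+o(1),
\]
with an absolute constant in $O(Q)$. Since $Q\le2\Delta^3/m^2$ and $\Pi\le1$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{max}]
Put $E=n/d^2$. Call a sequence \emph{balanced} if its entries differ by at most $1$. As $d\to\infty$, balanced sequences have $s\to0$ and $\Lambda\to e^{1/4}$. If $E\to0$, the result follows from Theorem~\ref{main}(a). So assume that $E$ is bounded away from $0$.

Sequences with $\Delta=o(n)$ have $\log\Lambda\le1/4+o(E)$, again by Theorem~\ref{main}(a). Suppose that $\alpha=\Delta/r$ is bounded away from $0$. Then $d_v=\Delta$, $\beta\to0$ and $Z\to\infty$, and \eqref{kappa} gives $\kappa=(\alpha^3/6+o(1))E$. We have $\log R\le o(1+L)$, by Lemma~\ref{bsize}(a) if $L\to\infty$, and by Lemmas~\ref{bsize}(b) and~\ref{local} if $L=O(1)$.

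Let $\Delta_2=\max_{j\ne v}d_j$. Theorem~\ref{main}(a) gives $\log\Gamma(\dv')\le1/4+O(\Delta_2^3/m^2)+o(1)$. Here $\Delta_2^3/m^2=o(E+L)$, since $\Delta_2\ge cn$ would force $L\ge c'n/d$. Therefore
\[
\log\Gamma\le\tfrac14+\kappa-(1-o(1))L+o(E).
\]

The other degrees have mean $rp=d-\alpha+o(1)$, and $x_j=(1+o(1))\alpha(d_j-rp)/d$. By convexity, $L$ is least for given $\Delta$ when these degrees are balanced. In that case $L=(\alpha^2t(1-t)/2+o(1))E$, where $t$ is the fractional part of $d-\alpha$. Thus
\[
\log\Gamma\le\tfrac14+\big(\varphi(\alpha)/6+o(1)\big)E,\qquad\varphi(\alpha)=\alpha^3-3\alpha^2t(1-t).
\]
On $[0,a]$ we have $\varphi\le a^3$. On $(a,1)$ we have $\varphi'(\alpha)=6\alpha(\alpha-a)(2\alpha-a-1)$, so $\varphi$ first decreases and then increases. Its maximum is therefore $\varphi(1)=a^3+(1-a)^3$.

For the lower bound, take $d_v=r$ and the other degrees balanced. Then $R=1$ and $\dv'$ is balanced, so all the above estimates are attained.
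\end{proof}

\begin{proof}[Proof of Corollary~\ref{events}]
Fix a small $\delta>0$ and let $I(t)=\frac t4\log(1+t/d)$. Each $d_i$ is hypergeometric in both models. For it, and also for a ${\rm Bin}(r,\mu)$ variable, we have $\pr(|d_i-d|\ge t)\le2e^{-2I(t)}$ by \cite[Theorems 2.1 and 2.10]{JLR}. Since $\log n=o(T)$, the event $Z>\delta$ has probability at most $e^{-cT}$ in both models, where $c$ depends on $\delta$.

For independent binomial $d_i$, let $Y_i=\min\{(d_i-d)^2,\delta^2V\}$, so that $\sum\ex Y_i\sim V$. Let $\lambda=c_1\log(1/\mu)/\sqrt V$, with $c_1$ small in terms of $\delta$. As $I(t)/t^2$ is decreasing, $\lambda Y_i\le I(|d_i-d|)$. The tail bound then gives $\ex(Y_i^2e^{\lambda Y_i})=O(d^2)$, and hence
\[
\ex\exp\Big(\pm\lambda\sum_i(Y_i-\ex Y_i)\Big)\le\exp(Cn\lambda^2d^2)\le\exp(C'c_1\lambda V).
\]
Conditioning on $\sum d_i=2m$ costs a factor $O(\sqrt m)$. So Markov's inequality shows that the event $\{Z\le\delta,\ |s-1|>\delta\}$ has probability at most $e^{-cT}$ in $\Bm$.

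When $Z\le\delta$ we have $\Delta^3/m^2=o(1)$, so $\Lambda\le2$ by Theorem~\ref{main}(a). The last probability bound therefore transfers to $\DG$. If $Z\le\delta$ and $|s-1|\le\delta$, then $\Lambda=1+O(\delta)+o(1)$. Letting $\delta\to0$ proves the first assertion.

For the second, let $\mathcal A$ be the event $d_1=k$, where $k=\lceil d+\delta\sqrt V\rceil$. Stirling's formula shows that it has probability at least $e^{-C\delta T}$ in $\Bm$, with $C$ absolute. For $j=O(\sqrt x)$, the falling factorial satisfies $(x)_j=x^j\exp(-j^2/2x+o(1))$. Hence
\[
\frac{\pr_{\DG}(\mathcal A)}{\pr_{\Bm}(\mathcal A)}=\frac{(m)_k\,(N-m)_{r-k}\,(2N)_r}{(2m)_k\,(2N-2m)_{r-k}\,(N)_r}=\exp\Big(-\frac{(k-d)^2}{2V}+o(1)\Big)\to e^{-\delta^2/2}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

One might hope to reverse Theorem~\ref{main}(b), by proving $\Lambda\ge e^{-C(1+\Delta^3/m^2)}\Pi^C$ for all graphical sequences. This is false for every constant $C$. Take $n=2k$, and join distinct $i,j\in[n]$ when $ij\le k$. This is a threshold graph, so its degree sequence has $g(\dv)=1$. Here $d_i\le k/i$ and $2m=k\log k+O(k)$. Since $\Delta\le n/2$, all $1+z_iz_j$ exceed $1/3$ for large $k$, so $\log\Pi=O(m)$. Also $\Delta^3/m^2=O(m)$. On the other hand, $\sum d_i\log d_i\le\frac12k\log^2k+O(m)$, and so
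\[
\log\Lambda\le\sum_id_i\log d_i-m\log(2m)+O(m)\le-m\log\log k+O(m).
\]
Thus the additive error in Theorem~\ref{main}(a) cannot be replaced by a relative one, even if powers of $\Pi$ are allowed.

We have not decided whether Theorem~\ref{main}(b) holds with $\eps=0$, and we have not estimated the rate at which $\eps(m)\to0$ in Theorem~\ref{main}(a).

\end{document}
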